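\documentclass[pra]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\done}{\hspace{\stretch{1}}$\blacksquare$}

\begin{document}
\title{Unbounded advantage of non-unitary operations for dense coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dense coding uses entanglement to increase the number of classical messages that a quantum system can carry. With a maximally entangled state, the sender loses nothing by encoding with unitary operations. Beran and Cohen found numerical evidence that for certain partially entangled states of two four-level systems, non-unitary operations allow one more message to be sent without error. We prove that this is so, and then show that the number of additional messages has no bound. For infinitely many dimensions $d$, there is a pure state with which non-unitary encoding sends of order $\sqrt d$ more messages than any unitary encoding. Two Kraus operators per message suffice. Our bounds on unitary encoding also prove the conjecture of Mozes, Oppenheim and Reznik on the least entanglement needed for $d+1$ unitary messages.
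\end{abstract}

\maketitle

\section{Introduction}
Entanglement changes how much information a quantum system can carry. In dense coding \cite{BW}, Alice operates on her half of a maximally entangled pair of $d$-level systems and sends it to Bob, who can then identify any one of $d^2$ messages. Her operations are unitary, and no other choice could do better. With a partially entangled state the best choice is less clear. A general quantum operation can produce states that no local unitary reaches, but its output is mixed and takes up more of Bob's Hilbert space. Can such an operation ever be worth the room it occupies?

We consider this question for deterministic dense coding, in which there is one copy of a pure state, one use of a noiseless channel, and no error. Mozes, Oppenheim and Reznik \cite{Mozes} introduced these protocols with unitary encoding. Wu, Cohen, Sun and Griffiths \cite{Wu} allowed general operations, proved that $N$ messages require the largest Schmidt coefficient to satisfy $\lambda_0\le d/N$, and asked when unitaries are optimal. Several further restrictions are known to apply to both kinds of encoding. A partially entangled state never allows $d^2-1$ messages \cite{Ji,BG}. Nor can $\lambda_0=d/N$ be reached when $N=md+1$ and the $m$ largest coefficients are equal \cite{BourdonEtAl,Phase}. Non-unitary preprocessing is known to help when the channel is noisy \cite{Shadman}, which is a different setting from ours.

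The closest earlier work is that of Beran and Cohen \cite{BC}. They studied $d=4$, and in particular the edge $E$ of the parameter space on which $\lambda_0=\lambda_1$ and $\lambda_2=\lambda_3$. There their numerical search found $9$ unitary messages only up to $\lambda_0=0.4$, but $9$ general messages up to $\lambda_0=0.4025$. They proved the unitary limit under the assumption that $8$ of the unitaries have a special block form. To our knowledge, no unconditional proof of an advantage has appeared, and no advantage of more than one message has been reported.

In this paper, we first derive bounds that hold for every unitary encoding. One of them gives the limit $0.4$ with no assumption on the messages, and we prove that non-unitary encoding goes beyond it. We then come to our main result, that the advantage can grow as $\sqrt d$. None of the arguments relies on numerical computation.

\section{Deterministic dense coding}
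The shared state is
\begin{equation}
|\Psi_0\rangle=\sum_{i=0}^{d-1}\sqrt{\lambda_i}\,|i\rangle_A|i\rangle_B ,
\end{equation}
where $\lambda_0\ge\cdots\ge\lambda_{d-1}>0$ sum to one. We write $\Lambda=\diag(\lambda_0,\dots,\lambda_{d-1})$. Alice encodes message $j$ by an operation on $A$ whose Kraus operators obey $\sum_lK_{jl}^\dagger K_{jl}=I$. Bob can decode without error exactly when
\begin{equation}\label{ortho}
\Tr(K_{jl}\Lambda K_{j'l'}^\dagger)=0\qquad(j\ne j').
\end{equation}
Following \cite{BC}, we call this $\Lambda$-orthogonality, and we use the term $\Lambda$-orthonormal for the same inner product. Let $N_G$ be the largest number of messages with general operations, and $N_U$ the largest number with unitaries.

A non-unitary message occupies at least two of Bob's $d^2$ dimensions. A set of $N_G$ messages therefore has at most $d^2-N_G$ non-unitary members, and discarding them gives
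\begin{equation}\label{cap}
N_G-N_U\le d^2-N_G .
\end{equation}
The states of Theorem~\ref{th:main} will attain this bound to within a constant factor.

\section{Unitary and non-unitary encoding compared}
\subsection{Bounds on unitary encoding}
A unitary satisfies $UU^\dagger=I$, whereas a general operation need not satisfy $\sum_lK_lK_l^\dagger=I$. Each of the following bounds uses this difference.

\begin{theorem}\label{th:bounds}
Suppose there are $N$ mutually $\Lambda$-orthogonal unitaries.

(a) If $N>md$ with $1\le m<d$, then
\begin{equation}
\frac1{\lambda_m}\le(md+1)(d-2m)+m\sum_{i<m}\frac1{\lambda_i}.
\end{equation}

(b) If $N>d$, then $\lambda_0\le(d-1)/d$.

(c) In all cases,
\begin{equation}\label{small}
\frac d{\lambda_{d-1}}-N\le(d^2-N)\left(\Tr\Lambda^{-1}-N\right).
\end{equation}
\end{theorem}
Proof: For (a), keep $n=md+1$ of the unitaries $U_j$, and let $P$ project onto the first $m$ Schmidt vectors. The operators $U_jP$ lie in a space of dimension $md$. Hence there is a combination $V=\sum_jc_jU_j$ with $\sum_j|c_j|^2=1$ and $VP=0$, and it satisfies $\Tr(V\Lambda V^\dagger)=1$. Put $R=\sum_jU_jPU_j^\dagger$. Since $V=\sum_jc_jU_j(I-P)$, the Cauchy--Schwarz inequality gives
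\begin{equation}
VV^\dagger\le\sum_jU_j(I-P)U_j^\dagger=nI-R .
\end{equation}
The message states are orthonormal, so $\sum_j\lambda_i|\langle f|U_j|i\rangle|^2\le1$ for every unit vector $|f\rangle$, by Bessel's inequality. Thus $R\le\sigma I$ with $\sigma=\sum_{i<m}1/\lambda_i$. Since $\Tr R=nm$, every projector $\Pi$ of rank $\rho$ obeys
\begin{equation}\label{key}
\Tr(\Pi VV^\dagger)\le n(\rho-m)+(d-\rho)\sigma .
\end{equation}
Choose $\Pi$ of rank $d-m$ with range containing that of $V$. The left side is then $\Tr VV^\dagger\ge1/\lambda_m$, which proves (a).

For (b), take $m=\rho=1$ in Eq.~(\ref{key}) to obtain $\|V\|^2\le(d-1)/\lambda_0$. Combining this with $1=\Tr(V\Lambda V^\dagger)\le(1-\lambda_0)\|V\|^2$ gives the claim.

For (c) we examine the complement of the message states, as was done in \cite{Ji,GWB}. Complete the $N$ unitaries to a $\Lambda$-orthonormal basis by adding $d^2-N$ operators $Y_i$. Multiplying on the right by $\Lambda^{1/2}$ gives a basis $\{B\}$ that is orthonormal for the ordinary trace. Any such basis satisfies $\sum B^\dagger B=dI$ and $\sum B\Lambda^{-1}B^\dagger=(\Tr\Lambda^{-1})I$, so
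\begin{equation}
\sum_iY_i^\dagger Y_i=d\Lambda^{-1}-NI,\qquad
\sum_iY_iY_i^\dagger=(\Tr\Lambda^{-1}-N)I .
\end{equation}
The second identity gives $\|Y_i\|^2\le\Tr\Lambda^{-1}-N$ for each $i$. Taking the norm of the first gives Eq.~(\ref{small}).\done

The proof of (b) remains valid when some Schmidt coefficients vanish. Mozes \textit{et al.}\ \cite{Mozes} constructed $d+1$ unitary messages for $\lambda_0=(d-1)/d$, $\lambda_1=1/d$, and conjectured that no less entangled state allows as many. Partial results appear in \cite{BourdonEtAl,GWB}. Part (b) proves the conjecture. Indeed, the entropy of entanglement is at least the binary entropy of $\lambda_0$, and is at least one bit when $\lambda_0\le1/2$.

\subsection{Four-dimensional systems}
With $d=4$ and $m=2$, part (a) shows that $9$ unitary messages require
\begin{equation}\label{nine}
\frac1{\lambda_2}\le\frac2{\lambda_0}+\frac2{\lambda_1}.
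\end{equation}
On $E$ this reads $\lambda_0\le2/5$, the value observed in \cite{BC}. In Appendix~\ref{app:four} we construct non-unitary messages beyond this point, and so obtain the following theorem.

\begin{theorem}\label{th:four}
There is $\delta_0>0$ such that $N_U=8$ and $N_G=9$ for every state on $E$ with $2/5<\lambda_0<2/5+\delta_0$.
\end{theorem}

\subsection{Higher-dimensional systems}
We now state our main result. Let $\varphi=(1+\sqrt5)/2$.

\begin{theorem}\label{th:main}
There is a fixed integer $r$ with the following property. For every sufficiently large multiple $k$ of $10$, there is a state of full Schmidt rank in dimension $d=rk(k+1)$ for which
\begin{equation}
N_G\ge d^2-k,\qquad N_U\le d^2-\sqrt\varphi\,k+O(1).
\end{equation}
In particular, $N_G-N_U\ge\frac14\sqrt{d/r}$. The $d^2-k$ messages consist of $d^2-2k$ unitaries and $k$ operations of Kraus rank two.
\end{theorem}

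We will write down the $k$ non-unitary operations explicitly. The harder task is to fill all of the remaining space with unitaries, and this is done by the next lemma, proved in Appendix~\ref{app:complete}. Let $X|j\rangle=|j+1\rangle$ be the cyclic shift on $\mathbb C^D$. For a function $f$ on $\{0,\dots,D-1\}$ with mean $\bar f$, let $\disc(f)$ be the maximum of $|\sum_{j\in J}(f(j)-\bar f)|$ over intervals $J$.

\begin{lemma}\label{lem:complete}
There are fixed integers $r$ and $n_0$ for which the following holds. Let $D$ be a multiple of $10$, and let $L=\diag(\ell_0,\dots,\ell_{D-1})$ have trace one, with $1/(2D)\le\ell_j\le2/D$. Let $S_a=X^{t_a}\diag(s_a(j))$, $a=1,\dots,m$, be real matrices with distinct shifts $t_a\in\mathbb Z_D$. Suppose that

(i) for each $a$, the numbers $\ell_js_a(j)^2$ sum to one, at least $n_0$ of them are nonzero, and the nonzero ones lie within a factor $3$ of each other;

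(ii) $\sum_a\disc(s_a^2)\le9D$;

(iii) $\sum_aS_aS_a^\dagger$ is a multiple of $I$, and $\sum_aS_a^\dagger S_a=r^2DL^{-1}-(r^2D^2-m)I$.

\noindent Then, for $\Lambda=L\otimes I_r/r$, there is a $\Lambda$-orthonormal basis consisting of $r^2D^2-m$ unitaries and $m$ operators $\tilde S_a$ with $\tilde S_a^\dagger\tilde S_a=S_a^\dagger S_a\otimes I_r$.
\end{lemma}

\noindent Proof of Theorem~\ref{th:main}: Take $r$ from the lemma and put $D=k(k+1)$. Let $F\subset\mathbb Z_D$ consist of the $k$ multiples of $k+1$. The other cosets of $F$ are $p+F$, where $p$ runs over the $k$ values $\pm1,\dots,\pm k/2$. Fix a bijection $p\mapsto f_p$ from these values onto $F$. For a parameter $\xi\in[1/2,1]$, set
\begin{equation}
\delta=\frac\xi k,\qquad\epsilon=\frac\delta{1+\delta},\qquad\theta=\frac{1-\delta^2}{1+k\delta},
\end{equation}
and define
\begin{gather}
E_p=|0\rangle\langle0|+\theta\sum_{j\in p+F}|j\rangle\langle j|+\delta\,|p-f_p\rangle\langle p-f_p|,\\
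S_{p1}=X^{-p}\sqrt{\frac{I-E_p}{1-\epsilon}},\qquad S_{p2}=X^{f_p}\sqrt{\frac{E_p}\epsilon}.
\end{gather}
For large $k$ we have $0\le E_p\le I$. The $2k$ shifts are distinct, and
\begin{equation}\label{channel}
(1-\epsilon)S_{p1}^\dagger S_{p1}+\epsilon S_{p2}^\dagger S_{p2}=I .
\end{equation}

We first check condition (iii). The matrix $\sum_{p,l}S_{pl}S_{pl}^\dagger$ is diagonal, and its $i$th entry is $1+\delta$ times
\begin{equation}
\begin{cases}
k-k\theta-\delta+1/\delta,& i\in F,\\
k-1+(\theta+\delta)/\delta,& i=\pm1,\dots,\pm k/2,\\
k+\theta/\delta,&\text{otherwise}.
\end{cases}
\end{equation}
By the choice of $\theta$ these three numbers are equal, so the matrix is $\bar\mu I$ with $\bar\mu=(1+\delta)(k+\theta/\delta)$. The matrix $\sum_{p,l}S_{pl}^\dagger S_{pl}$ is also diagonal, with entries
\begin{equation}
\mu_j=(1+\delta)\Big[k+\Big(\frac1\delta-1\Big)\sum_p\langle j|E_p|j\rangle\Big].
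\end{equation}
Their mean is $\bar\mu$, and the largest is $\mu_0=(1+\delta)k/\delta=O(D)$. Condition (iii) holds if we define
\begin{equation}\label{ell}
\ell_j=\frac{r^2D}{d^2-2k+\mu_j}=\frac{1+O(1/D)}D .
\end{equation}

Next we choose $\xi$ so as to normalize the operators. The value of $\Tr(LE_p)$ does not depend on $p$, and
\begin{equation}
k\,[\Tr(LE_p)-\epsilon]=\frac1{1+\xi}-\xi+O(1/k).
\end{equation}
The left side is continuous in $\xi$ and changes sign on $[1/2,1]$. Choose a zero. Then $\xi$ and $\theta$ both equal $1/\varphi+O(1/k)$. Summing $\ell_j(d^2-2k+\mu_j)=r^2D$ over $j$ gives
\begin{equation}
(d^2-2k)\Tr L+k\,\frac{\Tr L-\epsilon}{1-\epsilon}+k=d^2,
\end{equation}
whose only solution is $\Tr L=1$. Hence $\Tr(S_{pl}LS_{pl}^\dagger)=1$ for all $p$ and $l$.

The rest of (i) holds for large $k$, since each $S_{pl}$ has more than $k$ nonzero entries, while $1/\theta\to\varphi<3$ and $1/(1-\theta-\delta)\to\varphi^2<3$. For (ii), the indicator of a coset or of a point has $\disc\le1$, so the diagonal of $E_p$ has $\disc\le3$. The sum in (ii) is thus at most $3k[1/(1-\epsilon)+1/\epsilon]\le3k(2k+3)\le9D$.

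The lemma now gives $d^2-2k$ unitary messages for $\Lambda=L\otimes I_r/r$. By Eq.~(\ref{channel}), each pair $\sqrt{1-\epsilon}\,\tilde S_{p1}$, $\sqrt\epsilon\,\tilde S_{p2}$ encodes one further message. Therefore $N_G\ge d^2-k$.

Finally, write $N_U=d^2-\kappa$. The smallest Schmidt coefficient is $\ell_0/r$, and Eqs.~(\ref{small}) and (\ref{ell}) give
\begin{equation}
\kappa-2k+\mu_0\le\kappa(\kappa-2k+\bar\mu).
\end{equation}
Here $\mu_0=\varphi k^2+O(k)$ and $\bar\mu=2k+O(1)$, so $\kappa\ge\sqrt\varphi\,k-O(1)$. The stated gap follows because $\sqrt\varphi>1.27$.\done

\section{Conclusions}
We have proved that unitary operations are not optimal for deterministic dense coding. The advantage of general operations appears in $d=4$, where Beran and Cohen found it numerically, and reaches order $\sqrt d$ messages in higher dimensions. By Eq.~(\ref{cap}), this is the exact order of the gap for our states. It is small compared with the total of nearly $d^2$ messages, but it removes more than a fifth of the shortfall $d^2-N_U$.

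We have not made the constants $\delta_0$ and $r$ explicit. We also leave open whether other states give a gap growing faster than $\sqrt d$, and whether $N_G=N_U$ always holds in $d=3$, as the numerical results of \cite{BC} suggest.

\appendix
\section{Proof of theorem \ref{th:four}}\label{app:four}
On $E$ we have $\Lambda=\lambda_0\diag(1,x)\otimes I_2$ with $x=\lambda_2/\lambda_0$, and $\lambda_0>2/5$ means $x<1/4$. In this range Eq.~(\ref{nine}) gives $N_U\le8$, and the bound $\lambda_0\le d/N$ of \cite{Wu} gives $N_G\le9$. Tensoring $I$ or $\sigma_x$ with the four Pauli matrices gives $8$ unitary messages. It remains to find $9$ messages for every $x$ slightly less than $1/4$. We do so by deforming a set of unitaries at $x=1/4$ of the paired type found in \cite{BC}.

Let $\vec n_1,\dots,\vec n_4$ be unit vectors in $\mathbb R^3$ with mutual inner products $-1/3$. For a complex $2\times2$ matrix $Y$, with entrywise real and imaginary parts, put
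\begin{equation}
Y^{(h)}=\re Y\otimes I+\im Y\otimes i\,\vec n_h\cdot\vec\sigma .
\end{equation}
This map preserves products and adjoints. For real matrices write $\langle A,B\rangle=\Tr[A\diag(1,x)B^T]$. Then
\begin{equation}
\Tr\big(Y^{(h)}\Lambda Z^{(h')\dagger}\big)=2\lambda_0\big[\langle\re Y,\re Z\rangle+(\vec n_h\cdot\vec n_{h'})\langle\im Y,\im Z\rangle\big].
\end{equation}
For $h\ne h'$ this is proportional to $\omega(Y,Z)=3\langle\re Y,\re Z\rangle-\langle\im Y,\im Z\rangle$.

Let $G$ be real orthogonal, let $U$ be unitary, and let $K^\dagger K+\eta W^\dagger W=I$ with $\eta\ge0$. Our nine operations are the unitary $G\otimes I$, the four unitaries $U^{(h)}$, and the four operations with Kraus operators $K^{(h)}$, $\sqrt\eta\,W^{(h)}$. They satisfy Eq.~(\ref{ortho}) if the six quantities
\begin{equation}\label{six}
\langle\im U,\im K\rangle,\quad\langle\re U,\re K\rangle,\quad\omega(U,U),\quad\omega(K,K),\quad\langle G,\re U\rangle,\quad\langle G,\re K\rangle
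\end{equation}
and the five quantities
\begin{equation}\label{five}
\langle G,\re W\rangle,\quad\langle\re U,\re W\rangle,\quad\langle\im U,\im W\rangle,\quad\omega(K,W),\quad\omega(W,W)
\end{equation}
all vanish. With $u=(-1+i\sqrt{15})/4$, $c=24/25$ and $s=7/25$, set
\begin{equation}
G=\begin{pmatrix}c&s\\-s&c\end{pmatrix},\quad
U_0=\begin{pmatrix}u&0\\0&1\end{pmatrix},\quad
K_0=\begin{pmatrix}0&-1\\u&0\end{pmatrix},\quad
W_0=\begin{pmatrix}s&-c\\c&s\end{pmatrix}\begin{pmatrix}1&-i\sqrt{15}\\0&1\end{pmatrix}.
\end{equation}
At $x=1/4$, the real parts of these four matrices are nonzero and mutually orthogonal. So are the imaginary parts of the last three, and each of those three has $\omega(Y,Y)=0$. We thus have a solution with $\eta=0$.

Keep $G$ fixed, let $W$ vary freely, and write
\begin{equation}
U=U_0e^{A_1},\qquad K=K_0e^{A_2}\sqrt{I-\eta W^\dagger W},\qquad
A_j=\begin{pmatrix}4ia_j/\sqrt{15}&z_j\\-z_j^*&0\end{pmatrix},
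\end{equation}
where $z_1=y_1$, $z_2=y_2+i\sqrt{15}\,y_3$, and the $a_j$ and $y_j$ are real. Put $x=1/4+\chi$. To first order about the solution above,
\begin{align}
U-U_0&=\begin{pmatrix}-a_1(1+i/\sqrt{15})&uy_1\\-y_1&0\end{pmatrix},\nonumber\\
K-K_0&=\begin{pmatrix}z_2^*+i\sqrt{15}\,\eta/2&8\eta\\-a_2(1+i/\sqrt{15})-u\eta/2\ &\ u(z_2+i\sqrt{15}\,\eta/2)\end{pmatrix}.
\end{align}
Setting the quantities in Eq.~(\ref{six}) to zero gives, in the same order, the linearized equations
\begin{align}
y_3-\tfrac12\eta&=0,& y_1-y_2-3y_3-\tfrac32\eta&=0,\nonumber\\
2a_1+3\chi&=0,& 2a_2+3\chi-\tfrac{45}4\eta&=0,\\
c(\chi-a_1)+\tfrac{15}{16}sy_1&=0,& s\left(a_2-\chi+\tfrac{15}8\eta\right)+\tfrac{15}{16}c\left(y_2-y_3-\tfrac12\eta\right)&=0.\nonumber
\end{align}
The first four determine $y_3,y_2,a_1,a_2$, and the last two become
\begin{equation}
\tfrac52c\chi+\tfrac{15}{16}sy_1=0,\qquad
-\tfrac52s\chi+\tfrac{15}{16}cy_1=\left(\tfrac{15}4c-\tfrac{15}2s\right)\eta .
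\end{equation}
For each $\eta$ the linear system therefore has a unique solution, with
\begin{equation}\label{slope}
\chi=\left(3s^2-\tfrac32sc\right)\eta=-\tfrac{21}{125}\eta .
\end{equation}

At $\eta=0$ the quantities in Eq.~(\ref{six}) do not involve $W$. Those in Eq.~(\ref{five}) have linearly independent gradients with respect to $W$, because $G,\re U_0,\re K_0,\re W_0$ are independent and $\im U_0\ne0$. The Jacobian of all eleven quantities with respect to $(a_1,a_2,y_1,y_2,y_3,\chi,W)$ is thus block triangular and of full rank. The implicit function theorem gives a smooth curve of exact solutions parametrized by $\eta$. By Eq.~(\ref{slope}), $x$ decreases along this curve as $\eta$ increases from zero, so it takes every value in an interval just below $1/4$.\done

\section{An ordering of the Pauli matrices}
Real linear combinations of anticommuting Pauli matrices are proportional to unitaries, as in the classical Hurwitz--Radon construction. We need a complete operator basis in which this holds for any elements that are close together in a list.

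\begin{lemma}\label{lem:pauli}
For every $w$ and every sufficiently large power of two $r$, there are real orthogonal $r\times r$ matrices $\tau_1,\dots,\tau_{r^2}$ with $\Tr(\tau_u^T\tau_v)=r\delta_{uv}$ and
\begin{equation}\label{anti}
\tau_u^T\tau_v+\tau_v^T\tau_u=0\qquad(0<|u-v|\le w).
\end{equation}
\end{lemma}
Proof: We use the following case of the Blow-up Lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS}. Given $g$ and $\Delta$, there is $\varepsilon>0$ with this property. Suppose a graph has $g$ parts of equal size $n$, and that between any two parts every vertex has degree greater than $n/3$, and any two subsets larger than $\varepsilon n$ have edge density greater than $1/3$. Then it contains every graph of maximum degree at most $\Delta$ that has a proper coloring with $g$ classes of size $n$.

For $r=2^e$, take the $r^2$ matrices $\bigotimes_{i=1}^e\sigma_x^{a_i}\sigma_z^{b_i}$ with $a,b\in\mathbb F_2^e$. Join two of them when they satisfy the relation in Eq.~(\ref{anti}), that is, when $(a+a')\cdot(b+b')=1$. Fix $g=4^f>w$, and divide the matrices into $g$ parts of size $n=4^{e-f}$ according to their first $f$ factors.

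Between two parts, the sign matrix $(-1)^{(a+a')\cdot(b+b')}$ is, up to an overall sign, a tensor power of a $4\times4$ Hadamard matrix with row and column sums $2$. It has norm $\sqrt n$, and its row and column sums are $\pm\sqrt n$. All degrees between the parts are therefore $(n\pm\sqrt n)/2$, and the densities in question are within $1/(2\varepsilon\sqrt n)$ of $1/2$. The hypotheses hold for large $e$.

The graph joining $u,v\in\{1,\dots,r^2\}$ when $0<|u-v|\le w$ has maximum degree $2w$ and is properly colored by residues modulo $g$. A copy of it gives the required ordering.\done

\section{Proof of lemma \ref{lem:complete}}\label{app:complete}
In this appendix, ``bounded'' and $O(\cdot)$ refer to absolute constants. In particular they do not depend on $r$, which is chosen last.

View an operator on $\mathbb C^D\otimes\mathbb C^r$ as a $D\times D$ array of blocks, and call a position $(i,j)\in\mathbb Z_D^2$ a \textit{cell}. Diagonal $t$ consists of the cells $(j+t,j)$. For a cell $\alpha$ in column $j$ we write $\ell_\alpha=\ell_j$. The $r^2$ \textit{atoms} of cell $(i,j)$ are
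\begin{equation}
\ell_j^{-1/2}\,|i\rangle\langle j|\otimes\tau_v ,
\end{equation}
with $\tau_v$ from Lemma~\ref{lem:pauli}. Together the atoms form a $\Lambda$-orthonormal basis. We obtain the required basis from it by a sequence of real orthogonal transformations, so orthonormality is automatic.

By a \textit{vector} we mean a real combination of atoms with norm one. Its \textit{weight} on a cell is the sum of its squared coefficients there. Vectors are \textit{disjoint} if no atom occurs in two of them. If disjoint vectors are mixed by a normalized Hadamard matrix, every output has the average of their weights. We will use this to produce, in batches, vectors with the weights of unitaries. Unused atoms are drawn from each cell as needed. In Step 4 we check that exactly $r^2$ are drawn, and in Step 5 we choose their labels $v$ so that these vectors are in fact unitary.

\subsection*{Step 1: Faces}
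A \textit{class} consists of the cells of one diagonal whose columns have a given residue modulo $5$. Two cells, or their classes, are \textit{independent} if their rows differ modulo $5$ and their columns differ modulo $5$. Give diagonal $t$, where $-D/2\le t<D/2$, the \textit{height} $\lfloor|t+\frac12|/5\rfloor$. A \textit{face} is a union of five independent classes whose heights differ by at most one.

A face has one cell in each row and column. Every diagonal is a face, and the family of faces is invariant under $(i,j)\mapsto(i+1,j+1)$. The number of faces through any cell is at most a constant $\nu\ge2$. Each height contains classes with every pair of row and column residues. Hence any independent classes whose heights differ by at most one lie in a common face.

Consider the bipartite graph joining each face to its cells. We claim that it is connected and that its cycle space is spanned by cycles of length four. Two cells whose heights differ by at most one each share a face with some third cell, which gives connectivity.

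Modulo four-cycles, a closed walk is determined by its sequence of cells. It is unchanged if we insert or delete a cell lying in a common face with both its neighbors. Suppose the greatest height in the walk is $h>0$, and is attained at $\alpha$. Choose a cell $\gamma$ of height $h-1$ independent of $\alpha$ and its two neighbors. We may insert $\gamma$ and then delete $\alpha$. Repeating this brings the whole walk to height zero. There, any stretch $\alpha_0\alpha_1\alpha_2\alpha_3$ may be replaced by $\alpha_0\gamma\alpha_3$, with $\gamma$ of height zero and independent of all four cells. This shortens the walk to at most two cells and proves the claim.

\subsection*{Step 2: Batches}
Put $c=4\nu+28$ and $n_0=c$, and let $M$ be the power of two with $cD\le M<2cD$. Then
\begin{equation}\label{room}
2\nu+14\le M\ell_\alpha\le4c .
\end{equation}
A \textit{packet} is a set of disjoint vectors on one face with total weight at most $2$ on each cell. The constructions below leave packets over, which will be used up in Step 4.

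\textit{Supplies.} Suppose we are given cells $\alpha_1,\dots,\alpha_n$ in a face, and demands $q_1,\dots,q_n\ge2$ with integer sum. A \textit{supply} is a set of $\sum_iq_i$ disjoint vectors with total weight $q_i$ on $\alpha_i$. We construct one with two-dimensional rotations, in the manner of the spectral tetris algorithm \cite{Tetris}. For $i<n$, let $z$ be the fractional part of $q_1+\dots+q_i$. Draw atoms $e$ from $\alpha_i$ and $e'$ from $\alpha_{i+1}$, and form
\begin{equation}\label{coin}
\sqrt z\,e+\sqrt{1-z}\,e',\qquad\sqrt{1-z}\,e-\sqrt z\,e' .
\end{equation}
Put the first vector in the supply. The demand still unmet on each cell is then a nonnegative integer, and we meet it with single atoms. The second vectors in Eq.~(\ref{coin}) form one packet.

We also allow an $\alpha_i$ to be a pair of cells $\{\alpha,\alpha'\}$. In place of an atom we then use a \textit{domino},
\begin{equation}
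\frac{\sqrt{\ell_\alpha}\,e+\sqrt{\ell_{\alpha'}}\,e'}{\sqrt{\ell_\alpha+\ell_{\alpha'}}},
\end{equation}
made from one atom of each cell. The orthogonal combination of those two atoms is left over. For bounded demands, these additional vectors can be divided into a bounded number of packets.

We use four kinds of batch. All their outputs other than the $\tilde S_a$ and the packets are called \textit{messages}.

\textit{Special batches.} Given $S_a$, put $p_\alpha=\ell_\alpha(S_a)_\alpha^2$ on diagonal $t_a$. By (i), there is a power of two $M'$ with $2\le M'p_\alpha<12$ whenever $p_\alpha\ne0$. Summing over $\alpha$ gives $2n_0\le M'<12D\le M/2$. Take one supply with demands $M'p_\alpha$ on the support of $p$, and another with demands $M\ell_\alpha-M'p_\alpha$ on the whole diagonal.

Divide these $M$ vectors into $h=M/M'$ groups of size $M'$, the first group being the first supply. Mix each group by a Hadamard matrix, obtaining vectors $V_{gb}$ with $g\le h$ and $b\le M'$. For each $b\ge2$, mix $V_{1b},\dots,V_{hb}$ by a Hadamard matrix. This gives $M-h$ messages with weights $\ell_\alpha$ on the diagonal. The vector $\tilde S_a=V_{11}$ has weights $p_\alpha$. The vectors $V_{21},\dots,V_{h1}$ form a packet, since their total weight on a cell is at most $M\ell_\alpha/M'\le2$.

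\textit{Short batches.} Apply the same construction on any diagonal, with $p_\alpha=\ell_\alpha$ and $M'=M/2$. Now $V_{11}$ also has weights $\ell_\alpha$, so we obtain $M-1$ messages.

\textit{Rotating batches.} Fix a diagonal $t$ and a residue $q$ modulo $5$. Consider the squares $Q_{ij}=\{i,i+1\}\times\{j,j+1\}$ with $i=j+t$ and $j\equiv q$. Diagonal $t$ contains the diagonal pair of each square. Replacing these by the antidiagonal pairs gives another face, since only diagonals $t-1,t,t+1$ are involved.

Given numbers $y_{ij}\in[\frac14,\frac34]$, take a supply on each of these two faces. The first has demand $My_{ij}(\ell_j+\ell_{j+1})$ on the diagonal pair of $Q_{ij}$, and the second has demand $M(1-y_{ij})(\ell_j+\ell_{j+1})$ on its antidiagonal pair. On the cells common to both faces the demands are $M\zeta\ell_\alpha$ and $M(1-\zeta)\ell_\alpha$, with $\zeta\in[\frac14,\frac34]$ chosen to make the totals integers. Equation~(\ref{room}) shows that this choice is possible and that all demands are at least $2$. Mixing all $M$ vectors gives $M$ messages. Their weights are $y_{ij}\ell_\alpha$ on the diagonal cells of $Q_{ij}$, $(1-y_{ij})\ell_\alpha$ on its antidiagonal cells, and $\ell_\alpha$ on the common cells.

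\textit{Plain batches.} A plain batch on a face mixes $M$ disjoint vectors with total weights $M\ell_\alpha$, and so gives $M$ messages with weights $\ell_\alpha$. Its inputs may include one packet. The other inputs are constructed in Step 4.

\subsection*{Step 3: Choice of batches}
Define the \textit{usage} of a message on cell $\alpha$ to be its weight divided by $\ell_\alpha$. We want the messages and the $\tilde S_a$ to have total weight $r^2$ on every cell. This requires the total usage to be
\begin{equation}
T_{ij}=\frac{r^2}{\ell_j}-\sum_a(S_a)_{ij}^2 .
\end{equation}
Put $N_0=r^2D^2-m$ and $\mu_j=\sum_as_a(j)^2$. By (iii), $r^2/\ell_j=(N_0+\mu_j)/D$, and every row and column of $T$ sums to $N_0$. Let $\bar T_t$ be the mean of $T$ on diagonal $t$. Each $s_a^2$ has mean at most $2$ and $m\le D$, so $\bar T_t=r^2D+O(1)$.

Let $B_{ij}$ be the matrix with entries $+1$ on the diagonal of $Q_{ij}$, $-1$ on its antidiagonal, and $0$ elsewhere. The matrix $Z=T-\sum_t\bar T_tX^t$ has zero row and column sums. Therefore
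\begin{equation}
Z=\sum_{i,j}g_{ij}B_{ij},\qquad g_{ij}=\sum_{i'\le i,\ j'\le j}Z_{i'j'} .
\end{equation}
The terms $(\mu_j-\bar\mu)/D$ in $Z$ contribute at most $\disc(\mu)\le\sum_a\disc(s_a^2)$ to $|g_{ij}|$. A diagonal meets the rectangle of summation in at most two intervals of columns, so $S_a$ contributes at most $2\disc(s_a^2)$. By (ii), $|g_{ij}|\le27D\le M$.

We now list the \textit{initial} batches. Take one special batch for each $S_a$. Add fewer than $M$ short batches, at most $2c$ on any diagonal, to make the number of messages congruent to $N_0$ modulo $M$. Add eight rotating batches for each $(t,q)$. Whatever the values $y_{ij}$, these batches leave a bounded number of packets on each face. Finally, add the same bounded positive number of plain batches on every face, enough to give each packet its own batch.

If all $y_{ij}=1/2$, the usage of the initial batches is constant along diagonals. Write it as $\sum_tn_tX^t$, where $n_t=O(D)$ and $\sum_tn_t\equiv N_0\pmod M$. Since $\sum_t\bar T_t=N_0$, there are integers $b_t$ for which the numbers $\bar T_t-n_t-Mb_t$ sum to zero. Every sequence on $\mathbb Z_D$ with zero sum is a second difference, so
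\begin{equation}
\bar T_t-n_t-Mb_t=2\psi_t-\psi_{t-1}-\psi_{t+1}
\end{equation}
for some real $\psi_t$. Reducing each $\psi_t$ modulo $M$ only changes the integers $b_t$, so we may assume $0\le\psi_t<M$. Then $b_t\ge r^2/(2c)-O(1)$, which is nonnegative for large $r$. Using $\sum_jB_{j+t,j}=2X^t-X^{t-1}-X^{t+1}$, we obtain
\begin{equation}
T=\sum_t(n_t+Mb_t)X^t+\sum_{i,j}(g_{ij}+\psi_{i-j})B_{ij}.
\end{equation}
Add $b_t$ further plain batches on diagonal $t$. In the eight rotating batches containing $Q_{ij}$, set
\begin{equation}
y_{ij}=\frac12+\frac{g_{ij}+\psi_{i-j}}{8M}\in\Big[\frac14,\frac34\Big].
\end{equation}
The total usage is now exactly $T$. In particular, there are $N_0$ messages.

\subsection*{Step 4: Inputs of the plain batches}
Construct the special, short and rotating batches, and assign their packets. For a plain batch $\beta$ and a cell $\alpha$ of its face, let $q_{\beta\alpha}$ be $M\ell_\alpha$ minus the weight on $\alpha$ of its packet, if any. By Eq.~(\ref{room}), $q_{\beta\alpha}\ge2\nu$. The sum $\sum_\alpha q_{\beta\alpha}$ is $M$ minus the size of the packet. By Step 3, $\sum_\beta q_{\beta\alpha}$ is $r^2$ minus the number of atoms already drawn from $\alpha$.

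Thus $q$ is a function on the edges of the bipartite graph joining plain batches to their cells, and its sum at every vertex is an integer. This graph is connected, so some integer function has the same vertex sums, as one sees by solving along a spanning tree. The difference of the two functions is a real combination of cycles, each with alternating signs on its edges.

Arrange the plain batches on each face in a list, with the initial ones first. \textit{Link} two batches if they are consecutive in a list, or if each is first in its list. For each linked pair, order their common cells, and select the four-cycles through consecutive common cells. Every edge lies in at most $2\nu$ selected cycles.

The selected cycles span the cycle space. Those along a list move any element of the cycle space onto the first batches. By Step 1 it is then a combination of four-cycles between first batches, and each of these is a telescoping sum of selected ones. Consequently, modulo integer functions, $q$ is a combination of selected cycles with coefficients in $[0,1)$.

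Consider a selected cycle with coefficient $z$, positive on the edges $(\beta,\alpha)$ and $(\beta',\alpha')$. Draw atoms $e$ from $\alpha$ and $e'$ from $\alpha'$. Give the first vector of Eq.~(\ref{coin}) to $\beta$ and the second to $\beta'$. Modulo integers, the weights provided are $z$ times the cycle. After all selected cycles have been treated, the unmet part of each $q_{\beta\alpha}$ is a nonnegative integer, and we meet it with single atoms.

Every plain batch now has $M$ disjoint inputs with the required total weights. Exactly $r^2$ atoms have been drawn from each cell, and nothing is left over.

\subsection*{Step 5: Labels}
Each batch involves a bounded number of atoms in any cell, and each cell meets a bounded number of initial batches. We can therefore label the atoms of the initial batches greedily, from a bounded set of labels, subject to three rules. Atoms in one cell get different labels. The two atoms of a domino get the same label. Different dominoes in one square get different labels.

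The other atoms of a cell occur only in the further plain batches on its diagonal, each in one batch or in two consecutive batches. Give them the remaining labels of $\{1,\dots,r^2\}$ in order of first occurrence along that list. The labels used by any one batch in any one cell now differ by at most a constant $w$. The same holds in each square of a rotating batch. Since $w$ does not depend on $r$, we may now fix $r$ large enough for Lemma~\ref{lem:pauli}, for the initial labels, and for $b_t\ge0$.

By Eq.~(\ref{anti}), if an output has weight $p$ on cell $\alpha$, its block $A$ in that cell satisfies $A^TA=(p/\ell_\alpha)I$. A face has one cell in each row and column. Hence the messages of plain, short and special batches are unitary, and $\tilde S_a^\dagger\tilde S_a=S_a^\dagger S_a\otimes I_r$.

A message of a rotating batch has orthogonal blocks in the common cells. In the square $Q_{ij}$ it has the form $I_2\otimes A+\sigma_x\otimes A'$, where Eq.~(\ref{anti}) gives
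\begin{equation}
A^TA=y_{ij}I,\qquad A'^TA'=(1-y_{ij})I,\qquad A^TA'+A'^TA=0 .
\end{equation}
That block is orthogonal as well, so these messages are also unitary.\done

\end{document}
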